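\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\EJ}{E_{\rm JT}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Exact bounds on Jahn-Teller frequency shifts and stabilization energies, with application to C$_6$H$_6^+$.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The electronic doublet of the benzene cation couples to several $e_{2g}$ vibrations, and its Jahn-Teller (JT) energy $\EJ$ must be inferred from vibronic levels. We treat the linear $E\otimes e$ Hamiltonian with any number of modes, of frequencies $\omega_1\le\dots\le\omega_n$, without the adiabatic approximation or a truncated basis. We prove that the first excited level is always a single $j=3/2$ doublet, and bound its excitation energy $\delta$ from both sides in closed form. In particular $\delta\ge\omega_1^2/(2\EJ+3\omega_n/2)$. One measured line therefore confines $\EJ$ to an explicit interval, and both ends are asymptotically optimal at strong coupling. For benzene, the ground state binding energy would give a much narrower interval.
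\end{abstract}

\maketitle

\section{\label{sec1}Introduction}

An electronic doublet coupled linearly to doubly degenerate vibrations has a circular trough of minima, lying $\EJ$ below the symmetric geometry. Motion along the trough carries a half-odd angular momentum $j$ \cite{Longuet}. As the coupling grows, the lowest vibrational quantum turns into the pseudorotational interval $\delta$ between $j=1/2$ and $j=3/2$. This shift is a standard measure of the Jahn-Teller (JT) effect.

For the benzene cation, Lindner {\it et al.} \cite{Lindner} deduced $\EJ=208$ cm$^{-1}$ from the ring-bending mode. Perebeinos, Allen, and Pederson \cite{PAP} found 970 cm$^{-1}$ from density functional theory. They diagonalized a two-mode model numerically, obtained a shift reasonably close to the measured one, and concluded that one frequency does not determine $\EJ$. Other calculations also include several modes \cite{Applegate,Tokunaga}. For general parameters, the many-mode problem has been treated by an effective mode \cite{OBrien} and by a strong-coupling expansion \cite{Manini}.

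Recently Iwahara \cite{Iwahara} proved for one mode that the levels rise with $j$. He obtained an explicit lower bound on $\delta$, which is one eighth of the true value at both weak and strong coupling. His upper bound does not cover this lowest interval, and he points out that the method fails for unequal frequencies.

The present study gives upper and lower bounds on $\delta$ for any number of modes, any frequencies, and any coupling. For one mode the lower bounds have the correct constants in both limits, and the upper bound has the correct constant at strong coupling. We also order the lowest levels of all $j$. The proof expands the exact wavefunctions about one point of the trough. The signs of the expansion coefficients are fixed by the duplication method of Ginibre \cite{Ginibre}, in the form used for the quantum XY model \cite{Gallavotti,Benassi}.

\section{\label{sec2}Model Hamiltonian}

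We set $\hbar=1$ and use the Bargmann representation, as Reik {\it et al.} did for one mode \cite{Reik}. The creation operators of mode $k$ are variables $u_k,v_k$, and the annihilation operators are the derivatives. A state is a pair $F=(A,B)$ of entire functions, whose Taylor coefficients are positive multiples of the occupation number amplitudes. Omitting the bare zero-point energy,
\begin{eqnarray}
\cH&=&\sum_{k=1}^n\omega_k(u_k\partial_{u_k}+v_k\partial_{v_k})\nonumber\\
&&-\sum_{k=1}^n\gamma_k\left[\sigma_z(u_k+\partial_{u_k})+\sigma_x(v_k+\partial_{v_k})\right],\quad
\label{H}
\end{eqnarray}
with $0<\omega_1\le\dots\le\omega_n$ and all $\gamma_k>0$. The vibrational Hamiltonian of Ref. \cite{PAP} is the case $n=2$, $\gamma_k=|G_k|/\sqrt{2M\omega_k}$. We define
\begin{equation}
\lambda_k=\frac{\gamma_k}{\omega_k},\quad
\kappa_k^2=2\lambda_k^2,\quad
\EJ=\sum_k\frac{\gamma_k^2}{\omega_k},
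\end{equation}
and $\kappa^2=\sum\kappa_k^2\le2\EJ/\omega_1$. The coupling is infinitesimally bounded relative to the number operator, so the spectrum is discrete and bounded below.

The Hamiltonian commutes with the generator of pseudorotations and with two reflections,
\begin{eqnarray}
&&\cJ=\sum_k(u_k\partial_{v_k}-v_k\partial_{u_k})-\tfrac12\sigma_x\sigma_z,\nonumber\\
&&P=\sigma_z(-1)^{N_v},\qquad Q=\sigma_x(-1)^{N_u},
\end{eqnarray}
where $N_u,N_v$ count quanta. A state of angular momentum $j=\frac12,\frac32,\dots$ has $\cJ^2=-j^2$ and contains at least $j-\frac12$ quanta. We call the lowest energy of such states $\cE_j$.

Since $Q$ anticommutes with $P$, the levels form doublets $(F,QF)$ in which $F$ is {\it even}, $PF=F$. A rotation by $\pi$ is $e^{\pi\cJ}=-QP$. On states of angular momentum $j$ it also equals $\cJ\sin(\pi j)/j$. Hence an even state of angular momentum $j$ obeys
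\begin{equation}
\cJ F=-j\sin(\pi j)\,QF.
\label{half}
\end{equation}

We use the Perron-Frobenius (PF) theorem in the following form. Suppose that a Hamiltonian of this type has nonpositive off-diagonal elements in an occupation number basis, and that the nonzero elements connect all basis states. Then its lowest level is nondegenerate, with strictly positive amplitudes. Indeed, replacing the amplitudes of a real ground state by their moduli cannot raise the energy. A zero amplitude of a nonnegative ground state forces all neighboring amplitudes to vanish. Every real ground state thus has one strict sign, and no two can be orthogonal.

\section{\label{sec3}Limiting Solutions and Bounds}

At weak coupling, perturbation theory for distinct frequencies gives $\delta\approx\omega_1(1-\kappa_1^2)$. At strong coupling, the adiabatic solution is a rotor with $1/\delta\approx\sum\kappa_k^2/\omega_k$ \cite{Manini}. The benzene cation, with $\kappa_1=1.18$ and $\kappa_2=0.8$ \cite{PAP}, is in neither limit. We shall prove that the following statements hold for all parameters.

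(i) The two lowest levels are single doublets, with $j=1/2$ and $j=3/2$. The intervals $\cE_{j+1}-\cE_j$ increase strictly with $j$, starting from $\delta=\cE_{3/2}-\cE_{1/2}$.

(ii) The first interval satisfies
\begin{eqnarray}
\delta&\ge&\omega_1e^{-\kappa^2},\label{low1}\\
\delta&\ge&\frac{\omega_1^2}{2\EJ+3\omega_n/2},\label{low2}\\
\delta&\ge&\frac{\omega_1^2}{10\EJ+\omega_1},\label{low3}
\end{eqnarray}
and, if $\EJ>2\omega_n$,
\begin{equation}
\delta\le\frac{\omega_n}{\big(\sqrt{2\EJ/\omega_n}-2\big)^2}.
\label{up}
\end{equation}

(iii) Write the binding energy as $-\cE_{1/2}=\EJ+\zeta$. Let $\zeta_1(\omega)$ be the value of $\zeta$ for a single mode of frequency $\omega$ and the same $\EJ$. Then
\begin{equation}
\zeta_1(\omega_-)\le\zeta\le\zeta_1(\omega_+).
\label{bracket}
\end{equation}
Here $\omega_-=2\EJ/\kappa^2$ and $\omega_+=\sum\gamma_k^2/\EJ$ are the harmonic and arithmetic means of the frequencies, weighted by their contributions to $\EJ$. Moreover
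\begin{eqnarray}
\zeta_1(\omega)&\ge&\sqrt{(\omega+2\EJ)^2+2\omega\EJ}-\omega-2\EJ,\nonumber\\
\zeta_1(\omega)&\le&\tfrac12\omega\left(1-e^{-2\EJ/\omega}\right)\le\EJ.
\label{closed}
\end{eqnarray}

The main result is (ii). Solved for the JT energy, it gives
\begin{eqnarray}
\EJ&\ge&\max\left\{\frac{\omega_1}{2}\ln\frac{\omega_1}{\delta},\
\frac{\omega_1^2}{2\delta}-\frac{3\omega_n}{4}\right\},\nonumber\\
\EJ&\le&\frac{\omega_n}{2}\left(\sqrt{\frac{\omega_n}{\delta}}+2\right)^2.
\label{inverse}
\end{eqnarray}
Neither the number of modes nor their individual couplings enter Eq. (\ref{inverse}).

For one mode, Eq. (\ref{low1}) is exact through order $\kappa^2$, while Eqs. (\ref{low2}) and (\ref{up}) both behave as $\omega/\kappa^2$ at large $\kappa$. The levels depend continuously on the couplings, which may be concentrated in either the lowest or the highest mode. Consequently neither leading term of Eq. (\ref{inverse}) at small $\delta$, namely $\omega_1^2/2\delta$ and $\omega_n^2/2\delta$, can be improved. The one-mode bound of Ref. \cite{Iwahara} is $\delta\ge\frac12\omega(\kappa+\sqrt{\kappa^2+4})^{-2}$. Its right side is at most $\omega/(8\kappa^2+8)$, so Eq. (\ref{low2}) exceeds it by a factor of at least $16/3$ at every coupling.

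\section{\label{sec4}Displaced Hamiltonian}

We move the origin to an adiabatic minimum by writing $x=\lambda-u$ and $F=e^{-\lambda\cdot x}\Phi(x,v)$. Up to a constant factor this is a unitary displacement and reflection, with $u_k\to\lambda_k-x_k$ and $\partial_{u_k}\to\lambda_k-\partial_{x_k}$. Acting on $\Phi$,
\begin{eqnarray}
\cH+\EJ&=&\sum\omega_k(x_k\partial_{x_k}+v_k\partial_{v_k})\nonumber\\
&&+(1-\sigma_z)\Big[2\EJ-\sum\gamma_k(x_k+\partial_{x_k})\Big]\nonumber\\
&&-\sigma_x\sum\gamma_k(v_k+\partial_{v_k}).
\label{Hx}
\end{eqnarray}
All off-diagonal elements are nonpositive. They connect all states of given $P$, because the last term changes any $v$ occupation and flips $\sigma_z$, and the $x$ occupations change freely when $\sigma_z=-1$. By the PF theorem the even ground state is unique and $\Phi$ has nonnegative coefficients. The same holds for its odd partner. For the even state $A>0$ at $u=v=0$, where $x=\lambda$. It thus contains the undisplaced vacuum and has $j=1/2$.

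Now take any even eigenstate with angular momentum $j$ and energy $\varepsilon-\EJ$. Its two components have the expansions
\begin{eqnarray}
\Phi_+&=&g+\sum p_kx_k+\tfrac12\sum q_{kl}v_kv_l+\dots,\nonumber\\
\Phi_-&=&\sum r_kv_k+\sum s_{kl}v_kx_l+\dots,
\label{taylor}
\end{eqnarray}
where the omitted terms are quadratic in $x$ or of total degree at least three. The coefficients of $1$, $x_l$, and $v_k$ in the eigenvalue equation give the exact relations
\begin{eqnarray}
-\varepsilon g&=&\sum_k\gamma_kr_k,\label{e1}\\
(\omega_l-\varepsilon)p_l&=&\sum_k\gamma_ks_{kl},\label{e2}\\
(4\EJ+\omega_k-\varepsilon)r_k&=&\gamma_kg+\sum_l\gamma_l(q_{kl}+2s_{kl}).\qquad\label{e3}
\end{eqnarray}
We multiply Eq. (\ref{e3}) by $\gamma_k$, sum over $k$, and use the other two equations:
\begin{eqnarray}
&&\sum\gamma_k\gamma_lq_{kl}+2\sum\gamma_k(\omega_k-\varepsilon)p_k\nonumber\\
&&\quad=\sum\gamma_k\omega_kr_k-\Big[\varepsilon(4\EJ-\varepsilon)+\sum\gamma_k^2\Big]g.\qquad
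\label{sum1}
\end{eqnarray}

Rotational symmetry supplies a second sum rule. The orbital part of $\cJ$ is now
\[
{\cal L}=\sum\left[(\lambda_k-x_k)\partial_{v_k}-v_k(\lambda_k-\partial_{x_k})\right].
\]
The upper component of $\cJ^2\Phi=-j^2\Phi$ reads ${\cal L}^2\Phi_++{\cal L}\Phi_-=(\frac14-j^2)\Phi_+$. At $x=v=0$ it becomes
\begin{equation}
\sum\lambda_k\lambda_lq_{kl}+\sum\lambda_k(p_k+r_k)=\left(\tfrac12\kappa^2+\tfrac14-j^2\right)g.
\label{sum2}
\end{equation}
We shall subtract these sum rules for the two lowest states. For this we need the signs of the differences of their coefficients.

\section{\label{sec5}Duplicated Hamiltonian}

\subsection{The first excited level}

Consider two independent copies of the molecule, the second marked by a bar, with $\cH_2=\cH+\bar\cH$. As in the theory of oscillation matrices \cite{GK}, we reach the second eigenvalue by applying the PF theorem to antisymmetric products. For each mode let
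\begin{eqnarray}
\xi_1=(u+\bar u)/\sqrt2,&\quad&\xi_2=(\bar v-v)/\sqrt2,\nonumber\\
\xi_3=(u-\bar u)/\sqrt2,&\quad&\xi_4=(\bar v+v)/\sqrt2.
\end{eqnarray}
In terms of the eigenstates of $\sigma_z$ and $\bar\sigma_z$, define
\begin{eqnarray}
|1\rangle,|2\rangle&=&(|{++}\rangle\pm|{--}\rangle)/\sqrt2,\nonumber\\
|3\rangle,|4\rangle&=&(|{+-}\rangle\mp|{-+}\rangle)/\sqrt2,
\end{eqnarray}
and $T_i=|i\rangle\langle i+1|+|i+1\rangle\langle i|$, with $i$ taken modulo 4. Direct evaluation gives
\begin{eqnarray}
\sigma_z+\bar\sigma_z=2T_1,&\quad&\bar\sigma_x-\sigma_x=2T_2,\nonumber\\
\sigma_z-\bar\sigma_z=2T_3,&\quad&\bar\sigma_x+\sigma_x=2T_4.\nonumber
\end{eqnarray}
Therefore
\begin{equation}
\cH_2=\sum_{i=1}^4\sum_k\left[\omega_k\xi_{ik}\partial_{\xi_{ik}}-\sqrt2\gamma_kT_i(\xi_{ik}+\partial_{\xi_{ik}})\right].
\label{H2}
\end{equation}
This describes a particle on the corners of a square. Each edge has its own oscillators, and crossing an edge creates or destroys one of its quanta. All off-diagonal elements are again nonpositive.

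Let $N_i$ count the quanta on edge $i$. The four parities
\begin{equation}
Z_i=(-1)^{N_{i-1}+N_i}\left(1-2|i\rangle\langle i|\right)
\end{equation}
are conserved, and their product is $-1$. Each sector of fixed $Z_1,\dots,Z_4$ is connected. To see this, note that the particle can walk to any edge by creating quanta, and retrace its path by destroying them. Crossing that edge and returning adds two quanta, removes two, or changes the mode of one. Thus states with the same particle position and the same parities of $N_1,\dots,N_4$ are connected. At a given position, the $Z_i$ fix these parities up to a simultaneous reversal. One circuit of the square produces that reversal.

Exchange of the copies is the operator $Z_3$, and $P\bar P=Z_3Z_4$. The antisymmetric states with $P\bar P=1$ therefore form two sectors, with $Z_3=Z_4=-1$ and $Z_1=-Z_2=\pm1$. The operator $P$ interchanges these sectors by a permutation of basis states:
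\[
\xi_2\leftrightarrow\xi_4,\qquad|1\rangle\leftrightarrow|2\rangle,\qquad|3\rangle\leftrightarrow|4\rangle.
\]
Let $\Theta$ be the PF state of one sector. Then $W=\Theta+P\Theta$ is the unique lowest antisymmetric state with $P=\bar P=1$. Its amplitude is positive on every basis state of the two sectors.

On the other hand, the antisymmetrized products of even eigenstates of $\cH$ form an eigenbasis of the same space. Uniqueness of $W$ implies that the first excited even state $F'$ is nondegenerate, and so has a definite angular momentum $j'$. With a suitable real factor in $F'$,
\begin{equation}
W=F'\otimes F-F\otimes F'.
\end{equation}
From now on unprimed quantities refer to the ground state, normalized by $g=1$, so that $\varepsilon=-\zeta$. We put $\delta=\varepsilon'-\varepsilon>0$, and define $\Delta p=g'p-p'$, $\Delta q=g'q-q'$, and $\Delta r=g'r-r'$.

The components $W_{++}=(W_1+W_2)/\sqrt2$ and $W_{+-}=(W_3+W_4)/\sqrt2$ have nonnegative Taylor coefficients in the $\xi$ variables. This remains true when we set $\xi_1=\sqrt2\lambda$, which means $x+\bar x=0$. There Eq. (\ref{taylor}) gives
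\begin{eqnarray}
W_{++}&=&\sqrt2\sum\Delta p_k\,\xi_{3k}+\sum\Delta q_{kl}\,\xi_{2k}\xi_{4l}+\dots,\nonumber\\
W_{+-}&=&\sum\Delta r_k\,(\xi_{2k}+\xi_{4k})/\sqrt2+\dots.\nonumber
\end{eqnarray}
We conclude that
\begin{equation}
\Delta p_k\ge0,\qquad\Delta q_{kl}\ge0,\qquad\Delta r_k>0.
\label{signs}
\end{equation}
The last inequality is strict because $W$ contains the basis state $\xi_{4k}|3\rangle$. Equation (\ref{e1}) gives $\delta g'=\sum\gamma_k\Delta r_k>0$. We can thus normalize $g'=1$ without changing any sign, and then
\begin{equation}
\delta=\sum\gamma_k\Delta r_k\ge\omega_1\beta,\qquad\beta\equiv\sum\lambda_k\Delta r_k>0.
\label{gap}
\end{equation}
Subtracting Eq. (\ref{sum2}) for the two states yields
\begin{equation}
\sum\lambda_k\lambda_l\Delta q_{kl}+\sum\lambda_k\Delta p_k+\beta=j'^2-\tfrac14.
\label{ward}
\end{equation}
The left side is positive, so $j'>1/2$. Since $W$ contains a state with only one quantum, $j'\le3/2$. Hence $j'=3/2$, and the right side of Eq. (\ref{ward}) equals 2.

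\subsection{Higher angular momenta}

The rest of statement (i) follows from the same construction in a circular basis. Analogous convexity theorems for hard-core particles on finite graphs have been proved by polynomial methods \cite{Jiang,Wei}.

With $\tau_\pm=(\sigma_z\pm i\sigma_x)/2$ and circular modes $a_k,b_k$, the coupling is $-\sqrt2\sum\gamma_k[\tau_+(a_k+b_k^\dagger)+{\rm h.c.}]$. The signed angular momentum is $J=N_a-N_b\pm\frac12$ for pseudospin $\uparrow$ or $\downarrow$. For each mode substitute
\[
a,\bar a=(a_+\pm ia_-)/\sqrt2,\qquad
b^\dagger,\bar b^\dagger=(b_+^\dagger\pm ib_-^\dagger)/\sqrt2.
\]
The coupling of the two copies to mode $k$ becomes $-\gamma_k$ times
\[
(\tau_++\bar\tau_+)(a_++b_+^\dagger)+i(\tau_+-\bar\tau_+)(a_-+b_-^\dagger)+{\rm h.c.}
\]
This operator has nonnegative elements in the basis
\[
|{\downarrow\downarrow}\rangle,\quad
\frac{|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle}{\sqrt2},\quad
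|{\uparrow\uparrow}\rangle,\quad
i\frac{|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle}{\sqrt2}.
\]
These states again form a square. Its first two edges carry the $+$ oscillators and the other two carry the $-$ oscillators.

Fix $J+\bar J=2j$ and take states symmetric under exchange. Crossing an edge and returning creates an $ab$ pair, destroys one, or changes the mode of a quantum. This connects all states with the same position and the same values of $L_\pm=N_{a_\pm}-N_{b_\pm}$. At a given position the sector fixes $L_++L_-$ and the parity of $L_-$, and a circuit changes $L_-$ by $\pm2$. The sector is therefore connected.

Its PF state is unique, so it has a definite value $|J-\bar J|=2m$, with integer $m$. Evaluate its $\uparrow\uparrow$ component with all $+$ Bargmann variables equal to $\cos\theta$ and all $-$ variables equal to $\sin\theta$. Varying $\theta$ rotates the two copies by opposite angles, so the result is proportional to $\cos2m\theta$. It is also positive for $0<\theta<\pi/2$. Hence $m=0$, and the energy is $2\cE_j$. The symmetrized product of the lowest states with $J=j\pm1$ is a different eigenstate in the same sector. Thus
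\begin{equation}
\cE_{j+1}+\cE_{j-1}>2\cE_j\qquad(j\ge\tfrac32),
\end{equation}
which completes the proof of (i).

\section{\label{sec6}Non-adiabatic Bounds}

\subsection{Lower bounds on the interval}

On the line $u=t\lambda$, $v=0$, let $A(t)$ be the upper component of $F$ and let $R(t)=\sum\lambda_k\partial_{v_k}B$. Define $A'(t)$ and $R'(t)$ in the same way from $F'$; primes never denote derivatives. Our normalization is $A(1)=A'(1)=1$. The lower component of Eq. (\ref{half}) gives
\begin{eqnarray}
2tR(t)&=&A(t)-A(-t),\nonumber\\
2tR'(t)&=&A'(t)+3A'(-t).
\label{ray}
\end{eqnarray}
Since $\Phi_+$ has nonnegative coefficients,
\begin{equation}
D\equiv A(-1)=e^{-\kappa^2}\Phi_+(2\lambda,0)\ge e^{-\kappa^2}.
\label{D}
\end{equation}
Also $\sum\lambda_kr_k=R(1)=(1-D)/2$ and $r_k>0$, so Eq. (\ref{e1}) implies
\begin{equation}
0<\zeta\le\tfrac12\omega_n(1-e^{-\kappa^2}).
\label{zeta}
\end{equation}

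The function $w(t)=A'(t)R(t)-A(t)R'(t)$ equals $\sum\lambda_k\partial_{\bar v_k}W_{+-}$ at $\xi_1=\sqrt2t\lambda$, $\xi_2=\xi_3=\xi_4=0$. Because $\partial_{\bar v}=(\partial_{\xi_2}+\partial_{\xi_4})/\sqrt2$, its Taylor coefficients in $t$ are nonnegative. Thus $w(-1)\le w(1)=\beta$. From Eq. (\ref{ray}),
\begin{eqnarray}
2w(1)&=&-D-3A'(-1),\nonumber\\
2w(-1)&=&3D+A'(-1).\nonumber
\end{eqnarray}
It follows that $4D=w(1)+3w(-1)\le4\beta$. By Eq. (\ref{gap}),
\begin{equation}
\delta\ge\omega_1D.
\label{dD}
\end{equation}
Together with Eq. (\ref{D}) this proves Eq. (\ref{low1}).

Next we subtract Eq. (\ref{sum1}) for the two states, using $\varepsilon'=\delta-\zeta$:
\begin{eqnarray}
&&\sum\gamma_k\gamma_l\Delta q_{kl}+2\sum\gamma_k(\omega_k+\zeta-\delta)\Delta p_k\nonumber\\
&&\quad=\sum\gamma_k\omega_k\Delta r_k\nonumber\\
&&\qquad+\,\delta\Big(4\EJ+2\zeta-\delta-2\sum\gamma_kp_k\Big).
\label{master}
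\end{eqnarray}
Suppose first that $\delta\le\omega_1/2$. Then $2\gamma_k(\omega_k+\zeta-\delta)\ge\omega_1^2\lambda_k$. By Eqs. (\ref{signs})--(\ref{ward}), the left side of Eq. (\ref{master}) is at least
\[
\omega_1^2(2-\beta)\ge2\omega_1^2-\omega_1\delta.
\]
On the right side the first sum is at most $\omega_n\delta$, while $2\zeta\le\omega_n$ and $p_k\ge0$. The right side is thus at most $\delta(4\EJ+2\omega_n)$. We obtain
\begin{equation}
2\omega_1^2\le\delta(4\EJ+3\omega_n),
\label{done}
\end{equation}
which is Eq. (\ref{low2}).

If $\delta>\omega_1/2$ and $\EJ\ge\omega_1/4$, Eq. (\ref{done}) is immediate. In the remaining case $y=2\EJ/\omega_1<1/2$. Equation (\ref{low1}) then gives $\delta\ge\omega_1(1-y)$, and Eq. (\ref{done}) follows from $(1-y)(3+2y)>2$.

\subsection{Binding energy}

Restrict $\cH$ to states in which only the collective mode along the vector $(\lambda_k)$ is excited. This is O'Brien's effective mode \cite{OBrien}. It has frequency $\sum\omega_k\lambda_k^2/|\lambda|^2=\omega_-$ and coupling $\EJ/|\lambda|$, and hence JT energy $\EJ$. The variational principle gives the left half of Eq. (\ref{bracket}).

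For the right half we use an intermediate Hamiltonian \cite{Bazley} built on the interaction mode \cite{Toyozawa}. Its annihilation operators are $C_u=\sum\gamma_k\partial_{u_k}/|\gamma|$ and the corresponding $C_v$. For any state $\psi$, the Schwarz inequality gives $\omega_+\|C_u\psi\|^2\le\sum\omega_k\|\partial_{u_k}\psi\|^2$, and likewise for $C_v$. Therefore
\begin{eqnarray}
\cH&\ge&\omega_+(C_u^\dagger C_u+C_v^\dagger C_v)\nonumber\\
&&-|\gamma|\left[\sigma_z(C_u+C_u^\dagger)+\sigma_x(C_v+C_v^\dagger)\right].
\label{Hplus}
\end{eqnarray}
The right side is a one-mode Hamiltonian with JT energy $|\gamma|^2/\omega_+=\EJ$. This completes Eq. (\ref{bracket}).

The upper bound in Eq. (\ref{closed}) is Eq. (\ref{zeta}) for $n=1$. For the lower bound we eliminate $q$ and $r$ from Eqs. (\ref{e1}), (\ref{sum1}), and (\ref{sum2}), with $n=1$ and $j=1/2$. The result is
\[
\zeta^2+2\zeta(\omega+2\EJ)-2\omega\EJ=\gamma(\omega+2\zeta)p\ge0.
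\]
Solving for $\zeta>0$ finishes the proof of (iii).

We can now prove Eq. (\ref{low3}), which does not involve $\omega_n$. The displaced form of the odd ground state $QF$ has nonnegative coefficients, and its lower component starts with the constant $D$. Its upper component starts with $\sum\tilde r_kv_k$, where $\sum\lambda_k\tilde r_k=R(-1)=(1-D)/2$. The constant term of the eigenvalue equation for Eq. (\ref{Hx}) gives
\[
(4\EJ+\zeta)D\ge\sum\gamma_k\tilde r_k\ge\tfrac12\omega_1(1-D).
\]
Since $\zeta\le\EJ$, we have $D\ge\omega_1/(10\EJ+\omega_1)$, and Eq. (\ref{dD}) gives the result.

\subsection{Upper bound on the interval}

We return to ordinary dimensionless coordinates. Let $X=(C_u+C_u^\dagger)/\sqrt2$, $Y=(C_v+C_v^\dagger)/\sqrt2$, $\rho^2=X^2+Y^2$, and $K^2=2\EJ/\omega_+$. Averages are taken in the normalized ground state $\phi$ with $J=1/2$. Dropping the kinetic energy in Eq. (\ref{Hplus}) gives $\cH\ge\omega_+(\rho^2/2-K\rho-1)$. Since $\cE_{1/2}<-\EJ$,
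\begin{equation}
\langle(\rho-K)^2\rangle\le2.
\label{width}
\end{equation}

Multiplication by a pure phase, as used for higher $j$ in Ref. \cite{Iwahara}, would cost infinite kinetic energy here. We use instead the smooth function
\begin{equation}
f=\frac{2K(X+iY)}{K^2+\rho^2}.
\end{equation}
With $\eta=(K^2-\rho^2)/(K^2+\rho^2)$, it satisfies $|f|^2=1-\eta^2$ and
\[
K^2|\nabla f|^2=(1+\eta)^2(1+\eta^2)\le1+2\eta+5\eta^2.
\]
One of the states $f\phi$, $f^*\phi$ has $j=3/2$. The sum of their expectation values of $\cH-\cE_{1/2}$ is therefore at least $\delta\langle|f|^2\rangle$. The same sum is the double commutator
\[
\langle[f^*,[\cH,f]]\rangle=\frac{\sum\omega_k\gamma_k^2}{|\gamma|^2}\langle|\nabla f|^2\rangle\le\omega_n\langle|\nabla f|^2\rangle.
\]
Put $z=1/K$ and suppose $z<1/2$. The inequality $|\eta|\le\frac12(1+\sqrt2)z|\rho-K|$ and Eq. (\ref{width}) give $\langle\eta^2\rangle\le3z^2$ and $2\langle\eta\rangle\le7z/2$. Hence
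\begin{equation}
\frac{\delta}{\omega_n}\le z^2\,\frac{1+7z/2+15z^2}{1-3z^2}\le\frac{z^2}{(1-2z)^2}.
\end{equation}
The last step is equivalent to $\frac12-8z+46z^2-60z^3\ge0$. On $0\le z\le1/2$ this cubic is smallest at $z=1/9$, where it exceeds $0.09$. Since $K^2\ge2\EJ/\omega_n$, Eq. (\ref{up}) follows.

\section{\label{sec7}Summary}

For the benzene cation, Ref. \cite{PAP} quotes an experimental shift of the ring-bending mode from $\omega_1=536$ cm$^{-1}$ to $\delta=350$ cm$^{-1}$. Equation (\ref{inverse}) gives $\EJ\ge114$ cm$^{-1}$, however many higher modes are active. If the highest active mode is the C-C stretch at 1644 cm$^{-1}$, the upper bound is about $1.4\times10^4$ cm$^{-1}$.

The interval is necessarily wide. The ring-bending mode alone accounts for the line with $\EJ$ near 208 cm$^{-1}$ \cite{Lindner}. A model coupled only through the stretching mode can place the line at the same position, and by Eq. (\ref{low2}) it must then have $\EJ>2600$ cm$^{-1}$. This makes quantitative the conclusion of Ref. \cite{PAP} that one frequency is insufficient.

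The binding energy $\EJ+\zeta$ is more informative. The undisplaced vacuum has $\langle\cH\rangle=0$. In the linear model with vertical transitions, $\EJ+\zeta$ is therefore the distance from the origin of the photoelectron band to its centroid, less the relaxation energy of the totally symmetric modes.

The cation parameters of Ref. \cite{PAP} are $\omega_k=581$ and 1644 cm$^{-1}$, with $\kappa_k^2\omega_k=817$ and 1052 cm$^{-1}$. They correspond to $\EJ\approx935$, $\omega_-\approx913$, and $\omega_+\approx1179$ cm$^{-1}$. Equations (\ref{bracket}) and (\ref{closed}) place the binding energy between 1225 and 1405 cm$^{-1}$. Any model with $\EJ=208$ cm$^{-1}$ gives at most 416 cm$^{-1}$. Both closed forms in Eq. (\ref{closed}) increase with $\omega$, so unknown means $\omega_-$ and $\omega_+$ may be replaced by $\omega_1$ and $\omega_n$. For example, a binding energy of 1300 cm$^{-1}$ would imply $790\le\EJ\le1080$ cm$^{-1}$ for any set of modes between 581 and 1644 cm$^{-1}$.

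The results have two limitations. First, the bounds on $\delta$ are loose when the coupling is shared among very different frequencies. For the parameters above they give $\delta\ge75$ cm$^{-1}$, whereas the diagonalization in Ref. \cite{PAP} gives about 320 cm$^{-1}$. They are most useful when the individual couplings are unknown. Second, quadratic coupling is excluded. It splits the $j=3/2$ doublet, and when large it can change the ground state \cite{Koizumi}.

In conclusion, the first excited level of every linear multimode $E\otimes e$ system is a $j=3/2$ doublet, and its energy obeys closed-form bounds independent of the number of modes. They turn one measured line into an interval for the JT energy, whose ends cannot be improved to leading order at strong coupling.

\end{document}
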